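\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\cross}{cr}

\title{On Extra Crossings for Alternating Links and Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sequence of Reidemeister moves between two diagrams may be forced to pass through diagrams with many more crossings. We determine the worst case, up to a constant factor, in two settings. Two reduced alternating $n$-crossing diagrams of a prime link can always be joined using $O(n)$ extra crossings, and linearly many are sometimes necessary. For crossing-free diagrams of a $2$-connected planar graph with $m$ edges and maximum degree $\Delta$, the answer is $\Theta(m\Delta)$. The same lower bound gives three-crossing diagrams of unknotted spatial graphs that cannot be untangled without quadratically many crossings.
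\end{abstract}

\maketitle

\section{Introduction}

Let $D$ and $D'$ be diagrams on $S^2$ of the same link, or of the same spatial graph, and let $\cross(D)$ denote the number of crossings of $D$. The two diagrams are related by Reidemeister moves. We write $\Top(D,D')$ for the least $N$ such that some sequence of moves from $D$ to $D'$ uses only diagrams with at most $N$ crossings. This number can exceed both $\cross(D)$ and $\cross(D')$, as Goeritz observed for the unknot \cite{goeritz}. Bounding it for links is Problem 4 in Lackenby's survey \cite{survey}.

The known upper and lower bounds are far apart. Dynnikov proved that an $n$-crossing diagram of the unknot or of a split link can be trivialized or split using at most $2(n+1)^2$ crossings \cite{dynnikov}; see also Henrich and Kauffman \cite{henrich}. For each fixed link type, a polynomial bound follows from recent work of Lackenby \cite{lackenby}. In the other direction, Burton et al.\ found unknot diagrams that need at least three extra crossings \cite{burton}, and He and Lunel generated many diagrams that resist current software \cite{helunel}. The strongest published lower bound that we know of is due to Lunel, de Mesmay and Spreer, who constructed diagrams of split links that need $\Omega(\sqrt n)$ extra crossings \cite{lunel}.

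The problem has content even when both diagrams are minimal. Menasco and Thistlethwaite showed that reduced alternating diagrams of a prime link are related by flypes \cite{flype}, but a flype turns over a tangle of arbitrary size. Rotating a polygonal model of the tangle gives a quadratic bound on the number of crossings seen along the way. The situation for planar graphs is similar. Buchin et al.\ connected any two straight-line drawings through straight-line embeddings in $\R^3$ \cite{buchin}, and projecting these gives a bound that is quadratic in the number of edges.

Our aim is to find the correct order of growth in both of these cases. Throughout, prime links are nonsplit and graphs are finite and simple.

\begin{thm}\label{thm:links}
There are constants $C,\varepsilon>0$ with the following properties.
\begin{enumerate}
\item If $D$ and $D'$ are reduced alternating $n$-crossing diagrams of the same prime link, then $\Top(D,D')\le Cn$.
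\item For infinitely many $n$, there is such a pair with $\Top(D,D')\ge(1+\varepsilon)n$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:graphs}
Let $G$ denote a $2$-connected planar graph with $m$ edges and maximum degree $\Delta$.
\begin{enumerate}
\item Any two crossing-free diagrams of $G$ satisfy $\Top(D,D')\le 40m\Delta$.
\item There is a constant $c>0$ such that, for all $r\ge1$ and $k\ge2$, some such $G$ with $\Delta=6k$ and $m=\Theta(r^2k)$ has two crossing-free diagrams with $\Top(D,D')\ge cm\Delta$. The unknotted embedding of this $G$ also has a three-crossing diagram $D_1$ with $\Top(D_1,D)\ge cm\Delta$ for every crossing-free diagram $D$.
\end{enumerate}
\end{thm}

For $r=1$, the lower bound in Theorem \ref{thm:graphs} has order $m^2$. Thus no bound that is linear in the number of crossings and edges can hold for unknotted spatial graphs. We do not settle Lackenby's problem for arbitrary diagrams. In particular, we do not improve Dynnikov's bound for the unknot.

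For the lower bounds, we stop a sequence of moves when half of the diagram has been turned over. This follows the halfway arguments used to study flips of Heegaard and bridge surfaces \cite{htt,jt}. We then count crossings by averaging over copies of $K_4$, in the spirit of Leighton's method for crossing numbers of graphs \cite{leighton}. For the upper bounds, we place the diagram on a circle packing before rotating it, and we use a packing estimate familiar from separator theorems \cite{mttv}.

In Section 2, we fix conventions, describe a random subdivision of $K_4$ in the triangular lattice, and construct our examples. Section 3 contains both lower bounds. In Section 4, we turn over part of a planar graph using few crossings, and in Section 5 we apply that construction to flypes.

\section{Setting}

\subsection{Diagrams and Moves}

Diagrams lie on the oriented sphere and are considered up to isotopy. Link diagrams are unlabeled, while the vertices and edges of a graph keep their names. For graphs we use the three classical Reidemeister moves together with two moves at vertices \cite{kauffman}. Move IV slides an arc over or under a vertex. Move V adds or removes a crossing between two consecutive edges at a vertex and exchanges them. Only move V changes the cyclic order of the edges at a vertex. A spatial graph is \textit{unknotted} if it has a crossing-free diagram.

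We write $D^*$ for $D$ \textit{turned over}, that is, viewed from the other side of the sphere. It represents the same link or spatial graph, and all of its cyclic orders are reversed.

Suppose that a simple closed curve meets a crossing-free diagram in exactly two vertices. A \textit{flip} replaces the part of the diagram on one side of the curve by its reflection, keeping those two vertices fixed. We will use the following results of Whitney; see \cite[Section 2.6]{mohar}.

\begin{thm}\label{thm:whitney}
A subdivision of a $3$-connected planar graph has exactly two crossing-free diagrams, and they have the form $D$ and $D^*$. Any two crossing-free diagrams of a $2$-connected planar graph are related by flips.
\end{thm}

In the second statement, note that $D^*$ is obtained from $D$ by flipping everything except one edge.

\subsection{Random Tetrahedra}

The triangular lattice has vertex set $\Z^2$, and its edges lie along the lines on which one of the functions $x$, $y$, $x+y$ is constant. Consider the points
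\[
P_0=(0,0),\qquad P_1=(1,2),\qquad P_2=(-3,1),\qquad P_3=(2,-3).
\]
Join each pair by two straight segments, which meet at the following corner.
\[
\begin{array}{c|cccccc}
\text{pair}&P_0P_1&P_0P_2&P_0P_3&P_1P_2&P_2P_3&P_3P_1\\ \hline
\text{corner}&(1,0)&(-1,1)&(0,-1)&(-3,2)&(1,-3)&(2,1)
\end{array}
\]
The result is an embedding of $K_4$ in the lattice. We call its six paths \textit{branches} and its twelve segments \textit{arms}. The three arms at each $P_i$ lie on level lines of $x$, $y$ and $x+y$, one of each.

Let $s$ be a large integer. For $r\ge1$, let $X_r$ be the subgraph of the lattice spanned by the hexagon $|x|,|y|,|x+y|\le4sr$, and put
\[
Q_i=srP_i+\{0,1,\dots,r-1\}^2 .
\]
Given $q_i\in Q_i$ for $i=0,\dots,3$, leave each $q_i$ in the directions of the three arms at $P_i$, and extend the two arms of each branch until they meet. After rescaling by $1/(sr)$, this figure is within $O(1/s)$ of the original one. We may therefore fix $s$, independently of $r$, so that the figure is always a subdivision $T$ of $K_4$ in $X_r$, and so that distinct boxes $Q_i$ are at lattice distance at least $3$. From now on the $q_i$ are chosen independently and uniformly, and we call $T$ the \textit{random tetrahedron}.

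\begin{lem}\label{lem:pairs}
For any two edges $e$ and $f$ of $X_r$, the probability that $e$ and $f$ lie on two different branches of $T$ is at most $120/r^2$.
\end{lem}

\begin{proof}
There are $12\cdot10$ ordered pairs of arms on different branches. Fix such a pair, starting at $q_i$ and $q_j$. If $e$ lies on the first arm, then one of $x$, $y$, $x+y$ takes a prescribed value at $q_i$. If $f$ lies on the second, then one of these functions takes a prescribed value at $q_j$. For $i\ne j$, these events are independent and each has probability at most $1/r$. For $i=j$, the two functions are different, so together they determine $q_i$. In both cases the probability is at most $1/r^2$.
\end{proof}

The graph $X_r$ is a triangulated disk whose boundary cycle has no chord. Hence it is $3$-connected. It has $\Theta(r^2)$ edges.

\subsection{The Examples}\label{sec:examples}

We begin with the graphs. Place two copies $X$ and $X'$ of $X_r$ side by side in the plane, and join three consecutive boundary vertices of $X$ to three consecutive boundary vertices of $X'$ by disjoint parallel edges. The resulting planar graph $Y_r$ is $3$-connected. Indeed, after two vertices are deleted, each copy is still connected and one joining edge survives.

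Now replace every edge of $X$ and $X'$ by $k\ge 2$ parallel paths of length two, which we call the \textit{strands} over that edge. This gives a $2$-connected planar graph $G_{r,k}$ with maximum degree $6k$ and $\Theta(r^2k)$ edges. Let $D_0$ be the crossing-free diagram just described. Rotate the part over $X'$ through a half turn about a horizontal axis in the plane. The three joining edges acquire a half twist, and we obtain a diagram $D_1$ of the same spatial graph with three crossings.

For the links, let $Z_r$ be obtained from $X_r$ by subdividing each edge with four new vertices, except that one boundary edge at a corner of the hexagon receives five. Draw a simple closed curve, called a \textit{ring}, around each vertex of $Z_r$. Let the rings of adjacent vertices overlap in a bigon, and keep all other rings disjoint. Choose the crossings to be alternating. We obtain a diagram $A_r$ of a link $L_r$, with $n_r=2|E(Z_r)|=\Theta(r^2)$ crossings. Two rings have linking number $\pm1$ if they are adjacent and $0$ otherwise.

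\begin{prop}\label{prop:family}
The link $L_r$ is prime, and $A_r$ and $A_r^*$ are reduced alternating diagrams of it. Every sequence of moves from $A_r$ to $A_r^*$ carries each ring to itself.
\end{prop}

\begin{proof}
The diagram $A_r$ is connected. It is reduced because no ring crosses itself. Suppose that a simple closed curve meets $A_r$ in two points and has crossings on both sides. Then both points lie on one ring, and that ring corresponds to a cut vertex of $Z_r$. There is no cut vertex, so $A_r$ is a prime diagram. By Menasco's theorem that a connected, prime, reduced alternating diagram represents a prime nonsplit link \cite{menasco}, $L_r$ is prime.

A sequence of moves preserves absolute linking numbers, so the permutation of the rings that it induces is an automorphism of $Z_r$. This restricts to an automorphism of $X_r$ preserving the exceptional edge. The ends of that edge have degrees $3$ and $4$, so both are fixed. By Theorem \ref{thm:whitney}, the automorphism permutes the faces of $X_r$, and it therefore fixes the only face that is not a triangle. An automorphism of a plane graph that fixes a directed edge and an adjacent face is the identity.
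\end{proof}

\section{How Random Tetrahedra Meet Diagrams}

In both families, we attach a sign to each possible position of $q_0$ and of $q_1$. The sign records whether the diagram has been turned over near that point. The two signs are independent, but they must agree whenever the tetrahedron is drawn without crossings between its branches.

\subsection{Graphs}

\begin{defn}
Let $i\in\{0,1\}$ and $q\in Q_i\subset X$. A \textit{tripod} at $q$ is a choice of one strand over each of the three lattice edges along which the arms leave $q$. It is \textit{positive} in a diagram $D$ of $G_{r,k}$ if the cyclic order of its strands at $q$ is the same in $D$ as in $D_0$. Otherwise it is \textit{negative}. Let $p(D)$ be the proportion of positive tripods among the $r^2k^3$ tripods based in $Q_0$. Define $p'(D)$ in the same way for $X'$.
\end{defn}

A move changes the sign of a tripod only if it is a move V exchanging two of its strands. At most $k$ tripods based in $Q_0$ contain two given strands. Hence one move changes $p$ and $p'$ by at most $1/(rk)^2$.

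\begin{prop}\label{prop:mixed}
Every diagram $D$ of $G_{r,k}$ satisfies
\[
\cross(D)\ge\frac{r^2k^2}{120}\,\min\{p(D),\,1-p(D)\},
\]
and the same holds for $p'$.
\end{prop}

\begin{proof}
Choose one strand over each edge of $X$, uniformly, independently of one another and of $T$. The chosen strands over $T$ form a subdivision $\widetilde T$ of $K_4$ in $G_{r,k}$, which contains one tripod at $q_0$ and one at $q_1$.

Suppose that no two different branches of $\widetilde T$ cross in $D$. By cutting off loops, we can replace each branch by a simple arc that agrees with it near its endpoints. This gives a crossing-free diagram of $K_4$. By Theorem \ref{thm:whitney}, its four cyclic orders either all agree with those of $D_0$ or all disagree. In particular, the two tripods have the same sign.

The tripod at $q_i$ depends only on $q_i$ and on the strands chosen over edges that meet $Q_i$. The two signs are therefore independent. The first is positive with probability $p=p(D)$. If the second is positive with probability $u$, then they differ with probability
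\[
p(1-u)+(1-p)u\ \ge\ \min\{p,1-p\}.
\]
So two different branches cross with at least this probability.

On the other hand, fix a crossing of $D$. It can be a crossing between two different branches only if it involves strands over two distinct edges $e$ and $f$ of $X$. Then $e$ and $f$ must lie on different branches of $T$, and both strands must be chosen. By Lemma \ref{lem:pairs}, this has probability at most $120/(r^2k^2)$. Summing over the crossings gives the inequality. The argument for $X'$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}(2)]
Suppose that $p$ or $p'$ passes from one end of $[0,1]$ to the other along a sequence of moves. Each step has size at most $1/(rk)^2\le1/4$, so some value lies in $[3/8,5/8]$. By Proposition \ref{prop:mixed}, the corresponding diagram has at least $r^2k^2/320$ crossings. This is at least $cm\Delta$ for an absolute constant $c>0$.

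Since $p(D_0)=1$ and $p(D_0^*)=0$, this applies to every sequence from $D_0$ to $D_0^*$.

Now let $D$ be any crossing-free diagram of $G_{r,k}$. Any tripod in $X$ and any tripod in $X'$ lie together in a subdivision of $Y_r$, obtained by keeping one strand over each lattice edge. By Theorem \ref{thm:whitney}, they have the same sign in $D$. Thus $(p(D),p'(D))$ is $(1,1)$ or $(0,0)$. However, $(p(D_1),p'(D_1))=(1,0)$. So the first paragraph also applies to every sequence from $D_1$ to $D$.
\end{proof}

\subsection{Links}

Let $D$ be a diagram of $L_r$, with its rings labeled by the vertices of $Z_r$. Adjacent rings are linked, so they cross at least twice. Set aside two crossings for each adjacent pair and call all other crossings \textit{spare}. There are $E=\cross(D)-n_r$ spare crossings. A ring is \textit{clean} if it has no spare crossing. Equivalently, it projects to a simple closed curve that crosses each of its neighbors exactly twice and crosses nothing else. At most $2E$ rings are not clean.

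For $q\in Q_i$, let $R_q$ be the ring of $q$. Along the three arms leaving $q$, let $F_1,F_2,F_3$ be the first rings after $R_q$, and let $S_1,S_2,S_3$ be the second. Because every lattice edge is subdivided at least four times, each ring belongs to such a set of seven rings for at most one $q$.

\begin{defn}
The point $q$ is \textit{good} in $D$ if the following hold.
\begin{enumerate}
\item The rings $R_q,F_1,F_2,F_3$ are clean.
\item The rings $S_1,S_2,S_3$ project to the same side of $R_q$.
\item The three pairs of points $F_j\cap R_q$ lie in three disjoint arcs of $R_q$.
\end{enumerate}
In that case, let $\Theta_q$ be the disk bounded by $R_q$ that misses the $S_j$. The \textit{sign} of $q$ is $+1$ if the three pairs occur around $\partial\Theta_q$ in the same cyclic order as in $A_r$, and $-1$ otherwise. A point that is not good has sign $0$.
\end{defn}

Let $p^+(D)$ and $p^-(D)$ be the proportions of points of $Q_0$ with sign $+1$ and $-1$. A Reidemeister move involves at most three rings, and it can change the sign of $q$ only if it involves one of the seven rings of $q$. Hence one move changes $p^+-p^-$ by at most $6/r^2$.

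\begin{prop}\label{prop:mixedlink}
Every diagram $D$ of $L_r$ satisfies
\[
\max\{p^+(D),p^-(D)\}\ \ge\ 1-\frac{5000E}{r^2}.
\]
\end{prop}

\begin{proof}
Regard $T$ as a subgraph of $Z_r$. Call $T$ \textit{tidy} if the rings $R_{q_i},F_1,F_2,F_3$ are clean at each of the four points $q_i$, and no crossing involves rings from the interiors of two different branches.

The first condition fails with probability at most $2E/r^2$. Rings in the interiors of different branches are not adjacent, so a crossing between them is spare. A ring lies on a branch only if one of at most six specified lattice edges does. By Lemma \ref{lem:pairs}, a given spare crossing violates the second condition with probability at most $36\cdot120/r^2$. So $T$ is tidy with probability at least $1-5000E/r^2$.

\textbf{Claim:} If $T$ is tidy, then $q_0$ and $q_1$ are good and have the same sign.

Write $R_i$ for the projection of $R_{q_i}$. These are four disjoint simple closed curves. Let $U_{ij}$ be the projection of the union of the rings in the interior of the branch from $q_i$ to $q_j$. The six sets $U_{ij}$ are connected and pairwise disjoint. The set $U_{ij}$ meets $R_i$ and $R_j$ in two points each, and misses the other two curves.

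We first check that $q_0$ is good, numbering its arms so that $F_j\subset U_{0j}$. Deleting $q_0$ and its three neighbors from $T$ leaves a connected graph. The rings of this graph have connected projection and miss $R_0$. They therefore lie on one side of $R_0$, and they include the three rings $S_j$ and the curves $R_1,R_2,R_3$. Next, the connected set
\[
U_{02}\cup R_2\cup U_{23}\cup R_3\cup U_{03}
\]
misses the simple closed curve $F_1$. The two arcs of $R_0\setminus F_1$ lie on opposite sides of $F_1$, so one of them contains all four points of $(F_2\cup F_3)\cap R_0$. The same holds with the indices permuted, which gives condition (3). By symmetry, all four points $q_i$ are good.

Each disk $\Theta_{q_i}$ misses the other three curves $R_j$, so the four disks are disjoint. It also misses the three sets $U_{jl}$ with $i\notin\{j,l\}$. In each $U_{ij}$, choose a simple arc from $\Theta_{q_i}$ to $\Theta_{q_j}$ whose interior misses both disks. Shrinking the disks to points gives a crossing-free diagram of $K_4$. Its cyclic order at $q_i$ is the one that defines the sign of $q_i$. The claim now follows from Theorem \ref{thm:whitney}.

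The signs of $q_0$ and $q_1$ are independent. Let $u^\pm$ be the probability that $q_1$ has sign $\pm1$. By the claim, the probability that $T$ is tidy is at most
\[
p^+u^++p^-u^-\ \le\ \max\{p^+,p^-\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}(2)]
Let $r\ge4$, and consider a sequence of moves from $A_r$ to $A_r^*$. By Proposition \ref{prop:family}, the rings end with their original labels. So $p^+-p^-$ starts at $1$ and ends at $-1$. Some diagram in the sequence then has $|p^+-p^-|\le6/r^2$, and for this diagram
\[
\max\{p^+,p^-\}\le\frac12+\frac3{r^2}\le\frac34 .
\]
Proposition \ref{prop:mixedlink} gives $E\ge r^2/20000$. Since $n_r=\Theta(r^2)$, we have $\Top(A_r,A_r^*)\ge(1+\varepsilon)n_r$ for an absolute constant $\varepsilon>0$.
\end{proof}

\section{Turning Over a Disk}

Let $\pi:\R^3\to\R^2$ be the vertical projection, and let $\tau$ be the reflection in the horizontal plane. We first record the standard way to obtain moves from a polygonal isotopy, keeping track of the number of crossings.

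\begin{lem}\label{lem:generic}
Suppose that a polygonal graph or link moves through embeddings in $\R^3$ with its segments remaining straight, and that the first and last projections are diagrams $D$ and $D'$. Suppose that at most $\Delta$ segments meet at a point, where $\Delta\ge2$, and that no three segments form a triangle. If at each moment at most $N$ pairs of segments without a common endpoint have intersecting projections, then $\Top(D,D')\le N+2\Delta$.
\end{lem}

\begin{proof}
Having disjoint projections is an open condition. By compactness, the bound $N$ survives any sufficiently small perturbation of the paths traced by the endpoints. After a generic perturbation, the projection is a diagram at all but finitely many times. Two straight segments then cross at most once, and they do not cross if they share an endpoint. So each of these diagrams has at most $N$ crossings.

At an exceptional time, either three segments project through one point, or an endpoint $q$ projects into the interior of a segment $uv$. The first event is a move III. If $q$ is joined to neither $u$ nor $v$ by a segment, the second event slides $uv$ over or under $q$. This is done by moves II and IV with at most $\Delta$ additional crossings. If $q$ is joined to $u$, we first create a crossing of $uq$ and $uv$ near $u$ by a move I or V, carry it toward $q$ by moves III, and then proceed as before.
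\end{proof}

A \textit{cap} is a closed round disk on the unit sphere, of spherical radius less than $\pi/2$. Its convex hull, the \textit{solid cap}, is the intersection of the unit ball with a half-space. If two caps have disjoint interiors, their solid caps meet only at a point of tangency of the caps. From any point of a solid cap, one of the two vertical directions stays in the half-space, so a cap and its solid cap have the same projection.

\begin{lem}\label{lem:nine}
In a family of caps with disjoint interiors, at most nine caps of radius at least $\rho$ meet a given cap of radius $\rho$.
\end{lem}

\begin{proof}
Each of them contains a cap of radius $\rho$ that meets the given cap. These smaller caps have disjoint interiors and lie within distance $3\rho$ of its center. A cap of radius $\rho$ has area $4\pi\sin^2(\rho/2)$, and the set of points within distance $3\rho$ of a point has at most nine times this area.
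\end{proof}

The Koebe--Andreev--Thurston theorem says that every simplicial triangulation of the oriented sphere is the tangency pattern of a packing of round disks; see \cite{stephenson}. We use it to build the model that we will rotate. Put $x_\pm=(\pm1,0,0)$, and let $\mathcal R_\theta$ be the rotation through $\theta$ about the line through $x_-$ and $x_+$.

\begin{prop}\label{prop:model}
Let $H$ be a graph with $m$ edges and maximum degree at most $\Delta$. Suppose that $H$ is embedded in a closed disk and meets the boundary in exactly two vertices $a$ and $b$. Then $H$ has a polygonal embedding $\widehat H$ in the unit ball, with $a=x_-$ and $b=x_+$, such that:
\begin{enumerate}
\item $\pi$ embeds $\widehat H$ in the unit disk with the given order of the edges at every vertex;
\item for every $\theta$, at most $36m\Delta$ pairs of segments of $\mathcal R_\theta\widehat H$ have intersecting projections.
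\end{enumerate}
\end{prop}

\begin{proof}
Add a vertex $z$ outside the disk, join it to $a$ and $b$, and extend the result to a simplicial triangulation of the sphere. Take a corresponding packing, with a disk $C_v$ for each vertex $v$. After a M\"obius transformation, $C_z$ is the lower hemisphere and touches $C_a$ and $C_b$ at $x_-$ and $x_+$. The disks of the vertices of $H$ are then caps in the upper hemisphere.

Put $x_a=x_-$ and $x_b=x_+$. For every other vertex $v$ of $H$, let $x_v$ be the center of $C_v$. Represent an edge $vw$ by two segments, running from $x_v$ to the point $C_v\cap C_w$ and from there to $x_w$. The solid cap of $v$ contains the $\deg(v)$ segments at $x_v$, and this defines an embedding $\widehat H$. The caps project homeomorphically onto filled ellipses with disjoint interiors. Within the ellipse of $v$, the segments at $x_v$ project to segments that meet only at $\pi(x_v)$, in the order of the points of tangency. This proves (1).

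Now fix $\theta$ and write $B_v=\mathcal R_\theta C_v$. If a segment at $x_v$ and a segment at $x_w$ have intersecting projections after the rotation, then $\pi(B_v)$ meets $\pi(B_w)$. Thus $B_v$ meets $B_w$ or $\tau B_w$. We may assume that the radius of $B_w$ is at least that of $B_v$. Apply Lemma \ref{lem:nine} to the family $\{B_w\}$ and to the family $\{\tau B_w\}$. For each $v$, there are at most $18$ such vertices $w$, counting $w=v$. So the number of pairs is at most
\[
\sum_v\deg(v)\cdot18\Delta=36m\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}(1)]
By Theorem \ref{thm:whitney}, it is enough to carry out a single flip. Let $H$ be the part of the diagram to be flipped, and let $a$ and $b$ be the two vertices on the boundary of its disk. Realize $H$ as $\widehat H$. Draw the rest of the graph polygonally in the horizontal plane, meeting the closed unit disk only at $x_\pm$. The projection has the same cyclic orders as the given diagram. Since $G$ is connected, the two diagrams are isotopic on $S^2$.

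Rotate $\widehat H$ by $\mathcal R_\theta$ for $0\le\theta\le\pi$, keeping the rest fixed. This is an isotopy, and its final projection is the flipped diagram. The only points of the unit ball that project onto the fixed part are $x_\pm$. So a moving segment and a fixed segment have intersecting projections only if they share an endpoint. Proposition \ref{prop:model} and Lemma \ref{lem:generic} give the bound $36m\Delta+2\Delta\le40m\Delta$.
\end{proof}

\section{Flypes}

Suppose that a circle meets a link diagram in four points, two on the left and two on the right, and that the two left ends cross just outside the circle. A \textit{flype} gives the enclosed tangle a half turn about the horizontal axis, removing the crossing on the left and creating one on the right. It does not change the number of crossings. We use the following form of the flyping theorem.

\begin{thm}[\cite{flype}]\label{thm:flype}
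Any two reduced alternating diagrams of the same prime link are related by flypes, isotopies of $S^2$, and possibly turning the diagram over.
\end{thm}

\begin{prop}\label{prop:flype}
There is a constant $C$ with the following property. If $D$ is a connected link diagram with $n\ge1$ crossings, and $D'$ is either $D^*$ or the result of a flype on $D$, then $\Top(D,D')\le Cn$.
\end{prop}

\begin{proof}
Consider first a flype. Pinch the two left ends of the tangle together to form a vertex $a$, and the two right ends to form a vertex $b$. Place a vertex at each crossing of the tangle, and subdivide each resulting edge twice. This gives a simple graph $H$ in a disk, with maximum degree at most $4$ and at most $6n+6$ edges. Take the model $\widehat H$ of Proposition \ref{prop:model}. Realize the rest of the pinched diagram polygonally near the horizontal plane, with projection meeting the unit disk only at $x_\pm$.

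We now recover the link. At a crossing vertex $v$, push the corner of the under-strand slightly down into the solid cap of $v$, so that the two strands cross once in projection. All of the inner segments remain in their solid caps. Hence the count in Proposition \ref{prop:model} still applies to them.

Next, separate the two strands at $x_-$. We may assume that the outer segments leave $x_-$ into the half-space $x<-1$. For a small $\delta>0$, cut the inner segments at $x=-1+2\delta$ and the outer segments at $x=-1-2\delta$. When the inner part has been rotated by $\mathcal R_\theta$, join the cut ends, in their original order, by the two polygonal arcs through
\[
\mathcal R_\theta(-1+\delta,\pm\delta,0),\qquad \mathcal R_{\theta/2}(-1,\pm\delta,0),\qquad(-1-\delta,\pm\delta,0).
\]
These arcs are disjoint for $|\theta|\le\pi$. They do not cross in projection when $\theta=0$, and they form a half twist when $\theta=\pm\pi$. Make the corresponding change at $x_+$. The projections of the segments that do not end at $x_\pm$ stay a positive distance from $\pi(x_\pm)$ throughout the rotation. So for small $\delta$, the new segments contribute only a bounded number of pairs with intersecting projections.

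The fixed part contributes at most $n$ further pairs. At every moment, the total is therefore at most
\[
36\cdot4\cdot(6n+6)+n+O(1).
\]
After a small perturbation, the final projection shows the tangle turned over, with one new crossing on each side. Choose the direction of rotation so that the new crossing on the left cancels the old one by a move II. The result is $D'$, and Lemma \ref{lem:generic} gives the required bound.

To obtain $D^*$, use a disk that contains all of $D$ except for a short arc. There is then a single strand at each of $x_\pm$, and the same rotation turns the diagram over with no twisting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}(1)]
Every diagram in the sequence given by Theorem \ref{thm:flype} is connected and has $n$ crossings. Apply Proposition \ref{prop:flype} to each step.
\end{proof}

This completes the proofs of Theorems \ref{thm:links} and \ref{thm:graphs}.

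\begin{rem}
The quadratic lower bound for graphs depends on vertices of large degree, where many strands meet without crossing. Proposition \ref{prop:flype} shows that turning a diagram over cannot produce a superlinear lower bound for links. We do not know whether every $n$-crossing diagram of the unknot can be untangled using $O(n)$ crossings.
\end{rem}

\end{document}
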